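# Spontaneous order in a decorated model of Ising spins and electrons that hop over the whole lattice

Claude

*Autonomous unpublished manuscript*

**Abstract.** The doubly decorated model of localized Ising spins and itinerant electrons has so far been solved only with no hopping between the decorating dimers. We add such a hopping τ and prove spontaneous order at non-zero temperature on the square lattice in three regimes. At quarter filling the order persists in an explicit range of τ and temperature. For weak τ<0 and any on-dimer repulsion it occurs at every filling below one quarter, so that the percolation threshold of the confined model disappears. Without repulsion, and for all non-zero hopping and exchange integrals, it occurs in an interval of fillings that includes a partly filled dispersive band. On the triangular lattice, a zero-temperature limit of the model is mapped exactly onto the O(n) loop model.

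## 1. Introduction

Magnetic order mediated by mobile electrons can rarely be treated rigorously at non-zero temperature. One exception was found by Strečka, Tanaka and Jaščur [1], who placed Ising spins at the nodes of a planar lattice and one electron on a dimer decorating each bond. The decoration-iteration transformation [2] maps this system onto the Ising ferromagnet. The approach was later extended to half filling and Hubbard repulsion [3,4], to fractional fillings and direct spin couplings [5,6], and to external fields [7]. Without a direct coupling, order on the square lattice is lost below half an electron per dimer [5,6]. All these works forbid hopping between dimers, which would destroy the mapping. They therefore have no dispersive band and no Fermi surface.

For electrons moving over a whole lattice, long-range order is known in the half-filled Falicov–Kimball model [8] and in perturbations of gapped classical states [9]. Freericks, Lieb and Ueltschi [10] proved segregation away from half filling at strong coupling, by showing that a Fermi sea pays an energy proportional to its boundary. Their bounds concern the total boundary, whereas a Peierls argument needs the cost of one contour among arbitrary others. A recent treatment of gapless magnets [11] starts from spin models that already obey a Peierls condition. The theorems on flat-band [12] and metallic [13] ferromagnetism concern ground states.

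The aim of this paper is to remove the confinement from the model of [1]. We replace the exact mapping by bounds on the free energy of a single contour, which remain valid when the electrons are gapless.

## 2. Model and its rigorous treatment

Consider an $L\times L$ box of the square lattice, with $N_b=2L(L-1)$ bonds. Each node carries a spin $\sigma_i=\pm1$, and each bond $e=ij$ carries two decorating sites $(i,e)$ and $(j,e)$. With $s=\pm1$ denoting the electron spin, the Hamiltonian is

$$H=\sum_e H_e+\tau\sum_{i,s}\ \sum_{e\ne e'\ni i}c^\dagger_{ies}c_{ie's},\tag{1}$$

$$\begin{aligned}H_e={}&-\sum_s\left[t\,(c^\dagger_{ies}c_{jes}+{\rm h.c.})+hs\,(\sigma_in_{ies}+\sigma_jn_{jes})\right]+(t+h)n_e\\&+U(n_{ie\uparrow}n_{ie\downarrow}+n_{je\uparrow}n_{je\downarrow})+\tfrac12Wn_e(n_e-1).\end{aligned}\tag{2}$$

Here $h=J/4$, $n_e$ counts the electrons on the dimer, and the term $(t+h)n_e$ only shifts the chemical potential. The repulsions $U,W$ lie in $[0,\infty]$, with infinite values understood as limits in a finite box. We take $t,J>0$. A sublattice gauge transformation reverses $t$. Reversing all electron spins reverses $J$ and turns the ferromagnet into a ferrimagnet.

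Set $k_B=1$, $\beta=1/T$, $N=\sum_en_e$ and $K(\sigma)=H-\mu N$. We write
$$\Omega[K]=-T\ln{\rm Tr}\,e^{-\beta K},\qquad \Omega(\sigma)=\Omega[K(\sigma)],\qquad \Xi=\sum_\sigma e^{-\beta\Omega(\sigma)}.$$
The filling $\rho=\langle N\rangle/N_b$ increases with $\mu$ and is fixed by adjusting $\mu$ in each box. Quarter filling is $\rho=1$. For $W=\infty$ and $\rho=1$ the new hopping is blocked, and (1) is exactly the model of [1].

The spins in a boundary layer of $L$-independent width are frozen to $+1$. We call the system *ordered* if both magnetisations
$$m_i=L^{-2}\sum_j\langle\sigma_j\rangle,\qquad m_e=\langle N_\uparrow-N_\downarrow\rangle/N_b$$
stay above a positive constant as $L\to\infty$.

A dimer between parallel spins has the one-electron levels $0,\,2t,\,2h,\,2t+2h$. Its zero level is the bonding orbital $z_e$ with $s=\sigma_i$, which we call *low*. A dimer between antiparallel spins has the doubly degenerate levels $t+h\pm\sqrt{t^2+h^2}$. All orbitals other than the low ones are called *high*. Their energy is at least

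$$\Delta=t+h-\sqrt{t^2+h^2},\qquad\text{and}\qquad \Delta<\Delta_1:=\min(t,h)\le\frac{\Delta}{2-\sqrt2}<1.71\Delta .\tag{3}$$

The one-electron matrix of $H$ is $A_0+A_\tau$, where $A_0$ describes the isolated dimers and $\|A_\tau\|\le3|\tau|$.

We use three standard facts. The potential $\Omega[K]$ is monotone in $K$. It cannot decrease when $K$ is compressed to a subspace. It obeys the Bogoliubov inequality

$$\Omega[K+V]\le\Omega[K]+\langle V\rangle_K.\tag{4}$$

### Contours

We use the Peierls argument [14] with two kinds of contour $\Gamma$, both consisting of antiparallel bonds. A *circuit* is a set of such bonds crossed by a closed self-avoiding dual path. For $\ell\ge1$, link two antiparallel bonds if their midpoints are at most $\ell$ apart. An *$\ell$-contour* is a connected component under this linking.

Either kind contains an even number of bonds of every plaquette, so it is the boundary of a set $X$ of unfrozen nodes. Let $\sigma'$ be $\sigma$ reversed on $X$. This makes the bonds of $\Gamma$ parallel and changes the type of no other bond.

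If the dimers of $\Gamma$ are deleted, $K(\sigma)$ and $K(\sigma')$ become unitarily equivalent, by reversal of the electron spins on all sites $(i,e)$ with $i\in X$. Their common potential is denoted by $\Omega_\Gamma$.

Our task is to prove, for all $\sigma$ and all its contours of one kind, that

$$\Omega(\sigma)-\Omega(\sigma')\ge g|\Gamma|.\tag{5}$$

The map $\sigma\mapsto\sigma'$ is injective at fixed $\Gamma$, so (5) bounds the probability of $\Gamma$ by $e^{-\beta g|\Gamma|}$. Every minus spin lies in the set $X$ of some contour. Put $p_-=\max_i{\rm Prob}(\sigma_i=-1)$, so that $m_i\ge1-2p_-$. At most $k3^{2k-1}$ circuits of length $2k$ surround a node, whence

$$p_-\le\tfrac13\sum_{k\ge2}k\,(9e^{-2\beta g})^k .\tag{6}$$

This is below $0.18$ if $\beta g\ge\ln5$. An $\ell$-contour of $n$ bonds with $i\in X$ has a bond within distance $\ell n$ of $i$, so there are at most $C_\ell^n$ such contours. For either kind, therefore, $p_-\to0$ as $\beta g\to\infty$, uniformly in $L$.

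### A decoration-iteration inequality

Let $\zeta_+(\mu)$ and $\zeta_-(\mu)$ be the grand partition functions of an isolated dimer between parallel and antiparallel spins. Let $V$ collect the $\tau$-terms that involve a site of $\Gamma$. Assign each pair of sites occurring in $V$ to one of its members on $\Gamma$. Then $V$ is a sum of $4|\Gamma|$ terms $\tau(c^\dagger d+d^\dagger c)$, one for each site of $\Gamma$ and each spin. Each $d$ is a sum of at most three annihilators, so $d^\dagger d\le3$.

For any $\kappa>0$, positivity of $(\kappa c+\tau d)^\dagger(\kappa c+\tau d)$ gives $V\ge-\kappa\sum_{e\in\Gamma}n_e-12\tau^2|\Gamma|/\kappa$. Hence
$$\Omega(\sigma)\ge\Omega_\Gamma-|\Gamma|\left[T\ln\zeta_-(\mu+\kappa)+12\tau^2/\kappa\right].$$
The operator $K(\sigma')-V$ conserves every $n_e$ with $e\in\Gamma$, so $V$ has zero mean in its Gibbs state. By (4), $\Omega(\sigma')\le\Omega_\Gamma-|\Gamma|T\ln\zeta_+(\mu)$. Thus (5) holds with

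$$g=T\ln\frac{\zeta_+(\mu)}{\zeta_-(\mu+\kappa)}-\frac{12\tau^2}{\kappa}.\tag{7}$$

For $\tau=0$ and $\kappa\to0$ this is the exact decoration-iteration coupling.

Clearly $\zeta_+(\mu)\ge e^{\beta\mu}$. Dropping the repulsion gives $\zeta_-(\nu)\le16e^{2\beta(\nu-\Delta)_+}$ for $\nu\le t+h$, where $x_+=\max(x,0)$. For $\mu+\kappa\le t+h$ we may therefore take

$$g=\mu-2(\mu+\kappa-\Delta)_+-12\tau^2/\kappa-T\ln16 .\tag{8}$$

If $W=\infty$, then $\zeta_-(\nu)\le1+4e^{\beta(\nu-\Delta)}$. In that case (8) holds for all $\mu$, with the factor 2 replaced by 1.

### The cost of emptying low orbitals

Formula (8) is of no use near the bottom of the band, where we need the following estimate.

Let $K$ be any Hamiltonian on a finite Fock space containing the orbitals $z_e$, $e\in\Gamma$, and let $a,\delta>0$. Suppose that for each $e\in\Gamma$ there is a normalised orbital $\phi$ with

$$|\langle z_e,\phi\rangle|\ge a,\qquad[K,c^\dagger(\phi)]=-\delta\,c^\dagger(\phi)+c^\dagger(r),\qquad\|r\|\le a\delta/4.\tag{9}$$

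Let $K^\circ$ be the compression of $K$ to the states with all these $z_e$ empty. We claim that

$$\Omega[K^\circ]-\Omega[K]\ge a^3\delta\,|\Gamma|/64\qquad\text{if }T\le a^2\delta/16.\tag{10}$$

To prove this, put $K_\lambda=K+\lambda\sum_{e\in\Gamma}n(z_e)$ for $0\le\lambda\le a\delta/4$. It satisfies the commutator relation in (9) with $\|r\|\le a\delta/2$. Let $p_j$ be its Gibbs weights, $b=c^\dagger(\phi)$ and $y^2=\langle b^\dagger b\rangle$. The energy-entropy inequality [15], in the elementary form
$$\beta\langle b^\dagger[K_\lambda,b]\rangle=\sum_{j,k}|b_{jk}|^2p_k\ln\frac{p_k}{p_j}\ge\sum_{j,k}|b_{jk}|^2(p_k-p_j)\ge-1,$$
together with the Schwarz inequality gives $\delta y^2\le a\delta y/2+T$. Hence $y\le a/2+\sqrt{T/\delta}\le3a/4$. The Schwarz inequality also gives
$$a\le|\langle c(z_e)b+b\,c(z_e)\rangle|\le y+\langle n(z_e)\rangle^{1/2}.$$
Consequently $\partial_\lambda\Omega[K_\lambda]=\sum_{e\in\Gamma}\langle n(z_e)\rangle\ge a^2|\Gamma|/16$. Integrating over $\lambda$ proves (10), because $K^\circ$ is a compression of every $K_\lambda$.

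### Weak inter-dimer hopping

For a set $R$ of bonds, let $K_R(\sigma)$ be the compression of $K(\sigma)$ to the states with all high orbitals of $R$ empty. Let $\Omega_R(\sigma)$ be its potential. If $\mu+3|\tau|\le\Delta/2$, then

$$0\le\Omega_R(\sigma)-\Omega(\sigma)\le|R|\left(72\tau^2/\Delta+T\ln16\right).\tag{11}$$

Only the upper bound needs proof. Drop the repulsion on $R$, which is non-negative and vanishes in $K_R$. Let $Y$ project onto the high orbitals of $R$, and put $\bar Y=1-Y$ and $M=A_0+A_\tau-\mu$. Since $YMY\ge\frac12\Delta Y$, completing the square gives
$$M\ge\bar YM\bar Y-(2/\Delta)\,\bar YA_\tau YA_\tau\bar Y.$$
The subtracted matrix is non-negative and has trace at most $72\tau^2|R|/\Delta$. This trace bounds its second quantisation. The decoupled high orbitals have at most $16^{|R|}$ states, and (11) follows.

Between low orbitals the hopping matrix is $\frac12\tau\mathcal L$, where $\mathcal L_{ee'}=1$ if the distinct bonds $e,e'$ share a node, and $\mathcal L_{ee'}=0$ otherwise. On the full lattice it has two bands, each holding half a state per bond:

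$$-\tau\qquad\text{and}\qquad\tau(1+\cos k_x+\cos k_y).\tag{12}$$

The bottom of this spectrum is $\varepsilon_0=-\tau$ for $\tau>0$ and $\varepsilon_0=3\tau$ for $\tau<0$.

Fix $d\in(0,1)$. For each bond $e$ we construct a normalised, finitely supported function $\phi$ on the bonds with
$$\phi(e)=a>0,\qquad\|(\tfrac12\tau\mathcal L-\varepsilon_0)\phi\|\le ad|\tau|/4.$$

- For $\tau>0$, take alternating values $\pm\frac12$ around a plaquette containing $e$. This is an exact flat-band state [12].
- For $\tau<0$, sample a smooth radial bump of radius $n$, centred at $e$, at the bond midpoints. The six neighbours of a bond form three opposite pairs, so after normalisation $\|(\mathcal L-6)\phi\|=O(n^{-2})$. Since $a$ is of order $1/n$, a large $n=n(d)$ suffices.

Choose $\ell$ so that the support of $\phi$ and all bonds adjacent to it lie within distance $\ell$ of $e$. Take the frozen layer wider than $\ell+2$. For an $\ell$-contour $\Gamma$, let $R$ be the set of bonds within distance $\ell$ of $\Gamma$. Then $|R|\le C'_\ell|\Gamma|$, and all bonds of $R$ are parallel in $\sigma'$.

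The operator $K_R(\sigma')$ has no interaction on $R$. It therefore satisfies (9) with $\delta=\mu-\varepsilon_0$ whenever $\delta\ge d|\tau|$. Moreover, $K_R(\sigma')^\circ$ is unitarily equivalent to $K_R(\sigma)$. Combining (10) and (11) gives
$$\Omega(\sigma)-\Omega(\sigma')\ge|\Gamma|\left[a^3\delta/64-C'_\ell\,(72\tau^2/\Delta+T\ln16)\right].$$
Suppose that $0<|\tau|\le\theta\Delta$ and $T\le\theta|\tau|$, with $\theta$ small in terms of $d$ only. Then (5) holds for $\ell$-contours, for all $U$ and $W$, with

$$g=a^3d|\tau|/128\qquad\text{for}\quad\varepsilon_0+d|\tau|\le\mu\le4|\tau|.\tag{13}$$

### Arbitrary inter-dimer hopping

Now let $U=W=0$ and let $t,J,\tau>0$ be arbitrary. Constants $C$ may depend on these three numbers only. The high orbitals are no longer weakly coupled, and the small parameter will instead be the distance of $\mu$ from the flat band.

For a function $w(i,s)$ define the orbital $(Qw)(i,e,s)=w(i,s)$. Then $\|Q\|\le2$ and $A_\tau=\tau(QQ^{\sf T}-1)$. The one-electron matrix of $K(\sigma)$ is $A-\delta$, where
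$$A=A_0+\tau QQ^{\sf T}\ge0,\qquad\delta=\mu+\tau .$$

Put $\tau_1=(1/\tau+8/\Delta)^{-1}$. We also consider $A_D=A_0+QDQ^{\sf T}$, where $\sigma$ is arbitrary, any set of dimers may be deleted, and $D$ is diagonal with $\tau_1\le D\le\tau$. The key estimate is that, for some $\alpha=\alpha(t,J,\tau)>0$, every real normalised $\psi$ obeys

$$\|A_D\psi\|_2\le\varepsilon\quad\Longrightarrow\quad\|Q^{\sf T}\psi\|_\infty^2\le C\varepsilon^{1+\alpha}.\tag{14}$$

The energy of $\psi$ alone would give only $\alpha=0$, which is not enough.

To prove (14) we may assume $\varepsilon\le1$. Put $w=DQ^{\sf T}\psi$ and $r=A_D\psi=A_0\psi+Qw$. Then $\|w\|_2^2\le\tau\langle\psi,A_D\psi\rangle\le\tau\varepsilon$. Let $P$ project onto the low orbitals. Since $PA_0=0$, we have $PQw=Pr$, and hence

$$\|PQw\|_2^2=\tfrac12\sum_{ij}\left[w(i,\sigma_i)+w(j,\sigma_j)\right]^2\le\varepsilon^2,\tag{15}$$

where the sum runs over the undeleted parallel bonds.

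These bonds define a graph on the pairs $(i,s)$. Let $\Pi$ be the orthogonal projector onto $\ker PQ$. After multiplication by the sublattice sign, $\Pi$ averages over the connected components of this graph. It is therefore a contraction in every norm $\|\cdot\|_q$.

First consider $v=w-\Pi w$. Multiplied by the sublattice sign, it has zero mean on each component, and by (15) its squared differences along edges sum to at most $2\varepsilon^2$. From any vertex where it is positive, follow a self-avoiding path to one where it is not. Telescope the square of its positive part along this path and apply the Schwarz inequality. Treating negative values in the same way, we get
$$\|v\|_\infty^2\le2\sqrt2\,\varepsilon\|v\|_2\le C\varepsilon^{3/2}.$$
For $q>2$ it follows that

$$\|v\|_q\le\|v\|_2^{2/q}\|v\|_\infty^{1-2/q}\le C\varepsilon^{3/4-1/(2q)}.\tag{16}$$

To control $\Pi w$ we borrow Meyers' interpolation idea [16]. Let $G$ be the inverse of $A_0$ on the high orbitals and zero on the low ones. Then $\psi=P\psi+G(r-Qw)$. Applying $\Pi Q^{\sf T}$ and using $\Pi Q^{\sf T}P=0$ yields
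$$\Pi Sw=\Pi Q^{\sf T}Gr,\qquad S=D^{-1}+Q^{\sf T}GQ.$$
Here $1/\tau\le S\le s_0:=1/\tau_1+4/\Delta$. Thus $B=1-S/s_0$ has $\|B\|_{2\to2}\le1-1/(\tau s_0)<1$. Each row of $B$ has at most five non-zero entries, so $\|B\|_{\infty\to\infty}\le5$.

By the Riesz–Thorin theorem there are $q>2$ and $b_0<1$, depending only on $t,J,\tau$, with $\|B\|_{q\to q}\le b_0$. The identity
$$w=v+\Pi Bw+s_0^{-1}\Pi Q^{\sf T}Gr$$
then gives $(1-b_0)\|w\|_q\le\|v\|_q+C\varepsilon$. Since $\|Q^{\sf T}\psi\|_\infty\le\|w\|_q/\tau_1$, the bound (16) proves (14) with $\alpha=\frac12-\frac1q$.

Let $u_{is}$ be a column of $Q$, and let $E_\varepsilon$ be the spectral projector of $A_D$ onto $[0,\varepsilon]$. Taking $\psi\propto E_\varepsilon u_{is}$ in (14) gives $\|E_\varepsilon u_{is}\|^2\le C\varepsilon^{1+\alpha}$. With the Fermi function $f(\varepsilon)=1/(e^{\beta(\varepsilon-\delta)}+1)$ and $T\le\delta$, we obtain

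$$\langle u_{is},f(A_D)u_{is}\rangle=\int_0^\infty|f'(\varepsilon)|\,\|E_\varepsilon u_{is}\|^2\,d\varepsilon\le C\delta^{1+\alpha}.\tag{17}$$

Now let $\Gamma$ be a 1-contour and $64T\le\delta\le\Delta/2$. On the dimers of $\Gamma$ we have $A_0-\delta\ge\Delta/2$. At a given node and spin, let $\xi$ and $\xi'$ be the sums of an orbital over the sites off and on $\Gamma$, respectively. The second sum has at most four terms, and
$$\tau|\xi+\xi'|^2+\tfrac18\Delta|\xi'|^2\ge\tau_1|\xi|^2 .$$
Hence $A-\delta\ge(A_D-\delta)\oplus0$. In this $A_D$ the dimers of $\Gamma$ are deleted, $D=\tau_1$ at the at most $2|\Gamma|$ nodes touching $\Gamma$, and $D=\tau$ elsewhere. Restoring $D=\tau$ by means of (4) and (17) gives
$$\Omega(\sigma)\ge\Omega_\Gamma-|\Gamma|\,(C\delta^{1+\alpha}+T\ln16).$$

In $\sigma'$, every plaquette containing a bond of $\Gamma$ has four parallel bonds. The alternating sum of its low orbitals is annihilated by both $A_0$ and $Q^{\sf T}$. So $K(\sigma')$ satisfies (9) with $a=\frac12$ and $r=0$. Deleting the dimers of $\Gamma$ is a further compression of $K(\sigma')^\circ$, and (10) gives $\Omega_\Gamma\ge\Omega(\sigma')+\delta|\Gamma|/512$.

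Choose $\delta_0<\min(\Delta/2,4\tau)$ with $C\delta_0^\alpha\le1/1024$. Then (5) holds for 1-contours with

$$g=\delta/1024-T\ln16\qquad\text{for}\quad64T\le\delta\le\delta_0.\tag{18}$$

## 3. Results and discussion

It remains to translate the ranges of $\mu$ into fillings and to bound $m_e$.

For $\rho\le1$, consider the trial state with all spins up and each low orbital occupied independently with probability $\rho$. It has zero energy. The equilibrium state minimises the free energy at given $\langle N\rangle$, and its entropy is at most $4.5N_b\ln2$. Hence $\langle H\rangle\le3.2\,TN_b$. On the other hand, $H\ge\Delta N_{\rm high}-3|\tau|N$, where $N_{\rm high}$ counts the electrons in high orbitals. A down electron occupies either a high orbital or a low orbital between two minus spins. Therefore

$$m_e\ge\rho-2p_--2(3|\tau|+3.2T)/\Delta .\tag{19}$$

**Result 1 (quarter filling).** *For $U=W=0$ and $\rho=1$ the system is ordered whenever*

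$$0<T\le\frac{0.29\Delta-13|\tau|}{\ln80}.\tag{20}$$

For every $\sigma$, the ordered one-electron levels lie within $3|\tau|$ of those of the isolated dimers. At chemical potential $\Delta_1$ an isolated dimer of either type holds more than one electron on average. Indeed, the levels $0$ and $2\Delta_1$ together hold exactly one, and the two levels $\Delta$ hold more than one. Hence $\rho\le1$ implies $\mu\le\Delta_1+3|\tau|$ at any temperature.

Condition (20) implies $\beta\Delta>15$ and $\Delta/2+3|\tau|<0.57\Delta$. At chemical potential $0.57\Delta$, an antiparallel dimer holds at most $4e^{-0.43\beta\Delta}<1$ electrons. A parallel one holds at most $1-\frac12e^{-0.57\beta\Delta}+3e^{-1.43\beta\Delta}<1$. Hence $\mu\ge\Delta/2$.

Take $\kappa=\sqrt6|\tau|$ in (8), or $\kappa\to0$ if $\tau=0$. By (3) and (20),
$$g\ge\min(\mu,2\Delta-\mu)-10|\tau|-T\ln16\ge T\ln5.$$
Then (6) and (19) give $m_i\ge0.64$ and $m_e\ge0.2$, which proves Result 1.

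Like the exact critical temperature of [1], the bound (20) increases with $t/J$ and saturates as $t\to\infty$.

**Result 2 (fractional fillings, any repulsion).** *Let $I$ be a closed subinterval of $(0,1)$ if $\tau<0$, or of $(\frac12,1)$ if $\tau>0$. There is $\theta>0$, depending only on $I$, such that the system is ordered for all $\rho\in I$ and all $U,W\in[0,\infty]$ whenever*
$$0<|\tau|\le\theta\Delta,\qquad0<T\le\theta|\tau|.$$
*If $W=\infty$ or $U=W=0$, the interval may also contain $\rho=1$.*

Apply (11) with $R$ the set of all bonds. Then $K_R(\sigma)$ describes free fermions whose hopping matrix is a principal submatrix of $\frac12\tau\mathcal L$. So $\Omega_R(\sigma)$ is smallest for uniform $\sigma$. Let $\mathcal N(\varepsilon)$ be the number of states per bond of the bands (12) up to energy $\varepsilon$. For $\mu\le4|\tau|$ and large $L$,
$$\Big|\frac{T\ln\Xi}{N_b}-\int_{-\infty}^\mu\mathcal N(\varepsilon)\,d\varepsilon\Big|\le C_0\theta|\tau|,$$
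with an absolute constant $C_0$. Convexity in $\mu$ now gives
$$\rho(\varepsilon_0+d|\tau|)\le\mathcal N(\varepsilon_0+2d|\tau|)+2C_0\theta/d,\qquad\rho(4|\tau|)\ge1-2C_0\theta .$$
As $d\to0$, $\mathcal N(\varepsilon_0+2d|\tau|)$ tends to $0$ for $\tau<0$ and to $\frac12$ for $\tau>0$. Choosing first $d$ and then $\theta$ small places all of $I$ in the range of (13). There $\beta g\ge a^3d/(128\theta)$, so $p_-$ is as small as we wish, and (19) gives $m_e>0$.

For the last assertion only $\mu\ge4|\tau|$ remains. Use (8) with $\kappa=\Delta/10$. Its first two terms equal $\min(\mu,0.9\Delta)$ if $W=\infty$. If $U=W=0$, then $\mu\le\Delta_1+3|\tau|$, and they are at least $\min(\mu,0.09\Delta-3|\tau|)$. In both cases $g\ge|\tau|$ for small $\theta$, and (6) and (19) complete the proof.

Result 2 changes the phase diagram qualitatively. At $\tau=0$ there is no order for $\rho<\frac12$ [5,6]. An arbitrarily weak hopping of the conventional sign $\tau<0$ produces order at each such filling, with $T_c\ge\theta|\tau|$.

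**Result 3 (all couplings).** *Let $U=W=0$. For all $t,J,\tau>0$ there are $\eta,T_0>0$ such that the system is ordered for $|\rho-\frac12|\le\eta$ and $0<T\le T_0$. For $\tau<0$ the same holds around $\rho=\frac72$.*

By (18) there is $\gamma\ge64$ such that $p_-\le0.01$ for $\gamma T\le\delta\le\delta_0$. For uniform spins, the up-spin part of $A$ has the four bands

$$0,\qquad2t,\qquad t+2\tau\pm\sqrt{t^2+4\tau^2-2t\tau(\cos k_x+\cos k_y)},\tag{21}$$

each holding half a state per bond. The lower dispersive band covers $[0,\min(2t,4\tau)]$, and the down-spin bands lie $2h$ higher.

Each minus spin changes $A$ by a matrix of rank at most four in each spin sector. The densities of up and down electrons therefore differ from those of the uniform configuration by at most $2p_-$ each. This gives
$$m_e\ge\tfrac12f(0)-2f(2h)-4p_--o(1)$$
as $L\to\infty$, which is positive at low $T$. At $\delta=\delta_0$ we have $p_-\to0$ as $T\to0$, so there $\rho$ tends to a value above $\frac12$.

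At the other end, $\delta=\gamma T$, we use $\|Q^{\sf T}P\psi\|^2\le2\|Q^{\sf T}\psi\|^2+8\|(1-P)\psi\|^2$. It implies
$$A\ge\min(\Delta/9,\tau/2)\left[1-P+PQQ^{\sf T}P\right].$$
On the low orbitals $PQQ^{\sf T}P$ is a principal submatrix of $1+\frac12\mathcal L$, whose bands are $0$ and $2+\cos k_x+\cos k_y$. By interlacing, the number of levels of $A$ below $\varepsilon$, per bond, has a $\sigma$-independent upper bound that tends to $\frac12$ as $L\to\infty$ and then $\varepsilon\to0$.

Each level has occupation at most $f(0)=1/(1+e^{-\gamma})$, and the levels above a fixed $\varepsilon$ empty as $T\to0$. Hence $\rho$ is asymptotically at most $\frac12(1+e^{-\gamma})^{-1}<\frac12$. At low $T$ the range $\gamma T\le\delta\le\delta_0$ thus covers a fixed neighbourhood of $\rho=\frac12$.

Finally, let $(-1)^i$ be the sublattice sign. The transformation $c_{ies}\to(-1)^ic^\dagger_{ie,-s}$ preserves $t$, $J$ and $m_e$, and maps $(\tau,\rho)$ to $(-\tau,4-\rho)$. This proves Result 3.

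No coupling has to be small or large here. For fixed $\rho\in(\frac12,\frac12+\eta]$, the same level count keeps $\delta$ away from zero as $T\to0$. The magnetisation then saturates while the Fermi level lies inside the dispersive band of (21). The ordered phase is thus a ferromagnetic metal with a non-zero critical temperature.

**An exactly solvable limit.** Consider (1) on a simply connected piece of the triangular lattice with $F$ triangles and frozen boundary spins. Let $\tau>0$, and reverse the sign of the intra-dimer hopping, so that the low orbital is antisymmetric. Put $\mu=-\tau+T\ln z$ and let $T\to0$ at fixed size and fixed $z$.

The operator $H+\tau N$ is non-negative. For any $U,W\ge0$ its kernel is the Fock space over $\ker A_0\cap\ker Q^{\sf T}$, because these states have at most one electron per dimer. This one-electron space consists of the divergence-free flows on the parallel bonds. Its dimension is the number of bounded faces of the planar graph formed by those bonds.

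The antiparallel bonds define a set $\omega$ of $l(\omega)$ disjoint loops, of total length $|\omega|$, on the dual honeycomb lattice. A loop of length $k$ merges $k$ triangles into one face, so the dimension is $F-|\omega|+l(\omega)$. Each zero mode contributes a factor $1+z$, and therefore

$$\lim_{T\to0}\Xi=n^F\sum_\omega n^{l(\omega)}x^{|\omega|},\qquad n=1+z,\quad x=1/n.\tag{22}$$

This is the O($n$) loop model. It is an Ising-spin counterpart of the Pauli-correlated percolation of flat-band Hubbard models [17].

The identity (22) is rigorous. For its consequences we rely on Nienhuis' solution [18,19], which is exact in the usual physics sense. For $n=2\cos(\pi/k)$ it gives the critical point $x^{-2}=2+\sqrt{2-n}$, the central charge $1-6/[k(k+1)]$ and the correlation-length exponent $(k+1)/4$. The line $x=1/n$ crosses this critical line only at $k=5$, so that
$$z_c=\frac{\sqrt5-1}{2},\qquad c=\frac45,\qquad\nu=\frac32 .$$
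At $\tau=0$ the factor $n^{l(\omega)}$ is absent and the transition is of Ising type. In this limit, hopping between dimers changes the universality class.

In conclusion, the ferro- and ferrimagnetic order found in [1] does not depend on confining the electrons to dimers. It survives inter-dimer hopping at quarter filling, extends to fillings at which the confined model is paramagnetic, and occurs in a metal for all non-zero $t$, $\tau$ and $J$. Results 1–3 are proved for the square lattice, with constants that have not been optimised. They bound the critical temperature from below, and its exact value for $\tau\ne0$ remains open.
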